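\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}

\numberwithin{equation}{section}

\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
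\newcommand{\pa}{\partial}

\begin{document}

\title[Schr\"odinger Operators with Long-Range Impurities]{Schr\"odinger Operators with Independent Long-Range Impurities: Absence of Absolutely Continuous Spectrum in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-dimensional Schr\"odinger operator, continuous or discrete, almost surely has no absolutely continuous spectrum if its potential is a superposition of independent, identically distributed, nonconstant impurities with a summable envelope. The Lyapunov exponent is then positive at almost every energy. Nothing else is assumed about the sign, shape, or decay of the impurities, and their distribution may be two-valued. In the discrete case we exclude absolutely continuous spectrum for every nonconstant linear process.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the absolutely continuous spectrum of the Schr\"odinger operators
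\beq\label{defH}
Hy=-y''+Vy\ \mbox{ on $\R$},\qquad Hy(x)=y(x+1)+y(x-1)+V(x)y(x)\ \mbox{ on $\Z$},
\eeq
whose potential is a superposition of impurities attached to the integers,
\beq\label{defV}
V(x)=U(x)+\sum_{k\in\Z}u_k(x-k).
\eeq
Here $U$ is a bounded real function of period one and the $u_k$ are independent, identically distributed, real random functions. The main examples are the alloy-type model $u_k=q_ku$ and the random displacement model $u_k=u(\cdot-d_k)$. We treat both operators at once and write $\X$ for $\R$ or $\Z$. On $\Z$, integrals are to be read as sums.

\begin{dfn}\label{defW}
Let $\cW$ be the class of real measurable functions $u$ on $\X$ with
\beq\label{hypo}
\sum_{n\in\Z}\ \sup_{n<x\le n+1}|u(x)|<\infty .
\eeq
The impurities are called summable if $|u_k|\le w$ almost surely for some nonrandom $w\in\cW$. They are called nontrivial if their common law on $L^1(\X)$ is not a point mass.
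\end{dfn}

We will show that for all summable nontrivial impurities, $H$ almost surely has no absolutely continuous spectrum and its Lyapunov exponent is positive at almost every energy (Theorem~\ref{main}). On $\Z$ it follows that no nonconstant linear process $V(n)=\sum_kq_ku(n-k)$ produces absolutely continuous spectrum (Theorem~\ref{linear}).

By Kotani's theory \cite{Ko1}, \cite{Si}, such a conclusion holds for nondeterministic potentials. But if the impurities have tails, the restriction of $V$ to a half-axis may determine all of them. Kirsch, Kotani, and Simon \cite{KKS} took up this problem in 1985 and excluded absolutely continuous spectrum for a number of these random but deterministic models. To our knowledge the general case has remained open. The difficulty is most visible for two-valued $q_k$ and a function $u$ which changes sign and decays more slowly than any exponential. There is then no parameter which could be varied continuously. Moreover, reflection coefficients are no longer analytic in the energy, and a single impurity can be perfectly transparent on a whole interval. One has to rule out that all configurations are transparent on a common set of positive measure.

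Our method is to average over sparse configurations with complex weights in place of probabilities. An identity which holds for every configuration survives such an average, while suitable weights damp the effect of the tails exponentially. The proof is organized as follows.

{\it Step 1.} Express the reflectionless property by the scattering data of finitely many impurities on a periodic background.

{\it Step 2.} Find a background and a finite configuration which reflects at some energy. Let $\cT$ be the set of energies where no finite configuration on this background reflects.

{\it Step 3.} Estimate complex averages of products of weakly dependent operators, uniformly in the number of factors.

{\it Step 4.} Show that if $\cT$ has positive measure, then it contains an interval.

{\it Step 5.} (a) Show that if $\cT$ contains an interval, then the mixed difference of a half-axis reflection coefficient with respect to $n$ impurities decays faster than any exponential in $n$. (b) Show that this difference has an exponential lower bound.

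{\it Step 6.} Conclude by the theorems of Remling and Kotani.

For independent values $V(n)$, positivity of the Lyapunov exponent goes back to Furstenberg \cite{Fu}. Damanik, Sims, and Stolz \cite{DSS} treated the continuous alloy-type model with singular distributions when $u$ is supported in one cell. They described the exceptional energies by scattering data relative to a periodic background, and we adopt this point of view. For deterministic potentials the basic tool has been Kotani's support theorem \cite{Ko2} (see also the survey \cite{Da}), which confines the absolutely continuous spectrum to the spectra of all periodic configurations. The closest general result is due to Avila, Damanik, and Zhang \cite{ADZ}. They proved that the Lyapunov exponent is positive off a discrete set for nonconstant H\"older continuous functions on a full shift and on more general subshifts of finite type. Inverse spectral theory for periodic operators enters their proof, as it does our Step~2. For the two-valued alloy-type model on $\Z$, H\"older continuity means that $u$ decays exponentially, whereas \eqref{hypo} means mere continuity.

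Long-range linear processes also appear in the physics literature. Izrailev and Krokhin \cite{IK} proposed them as one-dimensional models with a mobility edge, because their Lyapunov exponent can vanish on an interval to second order in the disorder. Our result shows that such transparency is never exact. We do not prove that the spectrum on the whole axis is pure point.

\section{Scattering on a periodic background}
\label{secScat}

{\it Step 1.} On $\Z$ we use the notation $y'(x):=-y(x+1)$. For a bounded real potential $V$ and $z\in\C\setminus\R$, let $y_\pm$ be the Weyl solutions of $Hy=zy$, which are square integrable near $\pm\infty$. Set
\beq\label{defm}
m_\pm(z)=\pm\frac{y_\pm'(0)}{y_\pm(0)},\qquad G(V,z)=-\frac{1}{m_+(z)+m_-(z)}.
\eeq
Then $m_+$ and $m_-$ are Herglotz functions which depend only on the values of $V$ for $x>0$ and $x\le0$, respectively, and $G(V,z)$ is the Green function at $(0,0)$. The potential is called reflectionless on a Borel set $A\subset\R$ if
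\beq\label{refl}
m_+(E+\I0)=-\overline{m_-(E+\I0)}
\eeq
for almost every $E\in A$. In this case $\Im m_\pm>0$ almost everywhere on $A$, so $A$ lies in the spectrum up to a null set. We use two results which can be found in \cite[Thm.~4.1, Prop.~4.2]{Re1} for $\R$ and in \cite[Thm.~1.4, Prop.~4.1]{Re2} for $\Z$. The first goes back to \cite{Ko2}.

\begin{enumerate}[{\bf (R1)}]
\item An $L^1_{loc}$ limit of uniformly bounded potentials which are reflectionless on $A$ is reflectionless on $A$.
\item If $V$ is bounded, every $L^1_{loc}$ limit of translates $V(\cdot+k_n)$ with $k_n\to+\infty$ is reflectionless on the essential support of the absolutely continuous spectrum of $H$ on the right half-axis.
\end{enumerate}

Let $V_0$ be bounded and real with period $\nu\in\N$, and let $J$ be the open set of real energies where its discriminant lies in $(-2,2)$. The spectrum is the closure of $J$ and differs from $J$ by a discrete set. Denote the Weyl solutions of $V_0$ by $\psi_\pm(x,z)$, where
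$$
\psi_\pm(0,z)=1,\qquad \psi_\pm(x+\nu,z)=e^{\pm\I\nu\ka(z)}\psi_\pm(x,z),\qquad \Im\ka(z)>0,\quad z\in\C_+,
$$
and denote the corresponding functions \eqref{defm} by $m_\pm^0$ and $G_0$. All of them continue analytically from $\C_+$ across $J$. On $J$ the quasimomentum $\ka$ is real, $\ka'>0$, $\psi_-=\overline{\psi_+}$, $\Im m^0_\pm>0$, and $G_0$ is purely imaginary.

For a solution $y$ of the equation with potential $V_0+\si$, define $c(x)\in\C^2$ by
$$
y=c_1\psi_++c_2\psi_-,\qquad y'=c_1\psi_+'+c_2\psi_-'.
$$
Variation of constants gives $c(x)=M(\si\one_{(x,x']},z)\,c(x')$ for $x<x'$, where
\begin{align}\label{dyson}
M(\si,z)&=I+\sum_{n\ge1}\int_{x_1<\dots<x_n}\si(x_1)N(x_1,z)\cdots\si(x_n)N(x_n,z)\,dx_1\cdots dx_n,\\ \nonumber
N&=G_0\begin{pmatrix}\psi_+\psi_-&\psi_-^2\\-\psi_+^2&-\psi_+\psi_-\end{pmatrix}.
\end{align}
Locally uniformly in $z$ we have $\|N(x,z)\|\le Ce^{2|x\Im\ka(z)|}$. The matrix $M$ is multiplicative over consecutive intervals, and for $x\in\nu\Z$
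\beq\label{shift}
M(\si(\cdot-x),z)=D(x)M(\si,z)D(x)^{-1},\qquad D(x)=\diag(e^{-\I\ka x},e^{\I\ka x}).
\eeq

For $\si\in\cW$ and $E\in J$ the series \eqref{dyson} converges on the whole axis, and
$$
M(\si,E)=\begin{pmatrix}a_\si&\overline{b_\si}\\ b_\si&\overline{a_\si}\end{pmatrix},\qquad |a_\si|^2-|b_\si|^2=1.
$$
The Weyl solutions of $V_0+\si$ are multiples of the Jost solutions, which are asymptotic to $\psi_\pm$ at $\pm\infty$. By the usual successive approximations (cf.\ \cite{Fi}, \cite[Ch.~7]{Te}; away from the band edges only $\si\in L^1$ is needed), the Jost solutions are analytic in $\C_+$ and continuous up to $J$. The same holds for $m_\pm$ and for $a_\si$, which is the Wronskian of the Jost solutions divided by that of $\psi_\pm$. For $E\in J$, the right Jost solution has $c(-\infty)=(a_\si,b_\si)^\top$, and the conjugate of the left one has $c(-\infty)=(1,0)^\top$. Hence
\beq\label{bzero}
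\mbox{$V_0+\si$ satisfies \eqref{refl} at $E\in J$}\quad\Longleftrightarrow\quad b_\si(E)=0.
\eeq
For $z\in\C_+$ we also need the reflection coefficient of the right half-axis, defined as $r(\si,z)=c_2(0)/c_1(0)$ for the solution $y_+$. Solving for $c_1(0)$ we find
\beq\label{defr}
1+r(\si,z)=\frac{m_+^0(z)+m_-^0(z)}{m_+(z)+m_-^0(z)}=\frac{G(V_0+\si\one_{x>0},z)}{G_0(z)}.
\eeq

{\it Step 2.} Until the end of Section~\ref{secT} we fix $U$ as in \eqref{defV} and a function $u\in\cW$ which is nonzero in $L^1$. Put
\beq\label{Vom}
V_\om(x)=U(x)+\sum_{k\in\Z}\om_ku(x-k),\qquad\om\in\{0,1\}^\Z.
\eeq
These potentials are uniformly bounded and depend continuously on $\om$ in the locally uniform topology.

\begin{lemma}\label{lemf}
There are a periodic sequence $p$ and a sequence $\om$ which differs from $p$ at finitely many sites, such that for $V_0=V_p$ and $f=V_\om-V_p$ the function $b_f$ does not vanish identically on $J$.
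\end{lemma}

\begin{proof}
Suppose the contrary, and let $p$, $q$ be periodic. Since $q$ is a limit of finite modifications of $p$, \eqref{bzero} and {\bf (R1)} show that $V_q$ is reflectionless on the spectrum of $V_p$. Interchanging $p$ and $q$, we see that all periodic $V_q$ have the same spectrum as $U$.

We claim that $V=V_q$ then has period one. This is a theorem of the type proved by Borg \cite{Bo} and Hochstadt \cite{Ho}, and we include the argument. Let $q$ have period $n$. The difference of the Lyapunov exponents of $V$ and $U$ is continuous and bounded on $\C$, harmonic off the common spectrum, and zero on it. So it vanishes, and the two quasimomenta differ by a constant. On $\Z$ this means that the densities of states agree. Comparing their first two moments, we find that the means of $V$ and $V^2$ are $U$ and $U^2$. Hence $V=U$.

On $\R$ we normalize both quasimomenta to be purely imaginary below the spectrum, so that they coincide. Let $\Theta(x)$ be the transfer matrix of $V$ from $0$ to $x$, and set
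$$
B=\cos\ka\,I+\frac{\sin\ka}{\sin n\ka}\big(\Theta(n)-\cos n\ka\,I\big).
$$
Here $2\cos\ka$ is the discriminant of $U$, and $\sin n\ka/\sin\ka$ is a polynomial in it whose zeros, as a function of $z$, are simple and lie in the interior of the spectrum. They are closed gaps for $V$, so $\Theta(n)=\cos n\ka\,I$ at these points. Thus $B$ is entire of order at most $1/2$. It has eigenvectors $(1,\pm m_\pm)^\top$ with eigenvalues $e^{\pm\I\ka}$. The first row $(Q_1,Q_2)$ of $\Theta(1)B^{-1}$ is therefore real entire of order at most $1/2$, and
$$
Q_1\pm m_\pm Q_2=e^{\mp\I\ka}\,y_\pm(1)/y_\pm(0).
$$
As $z\to\I\infty$ we have $\ka=\sqrt z+o(1)$ and $\pm y_\pm'/y_\pm=\I\sqrt z+o(1)$ uniformly in $x$. So the right-hand sides tend to one, $Q_1\to1$, and $Q_2\to0$. The Phragm\'en--Lindel\"of principle gives $Q_1=1$ and $Q_2=0$, that is, $y_+(1)=e^{\I\ka}y_+(0)$. The same applies to all translates of $V$. Hence $y_+(x+1)=e^{\I\ka}y_+(x)$, which proves the claim.

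Now let $q$ be the indicator of $n\Z$ and let $n\to\infty$. We find that $U+u$ has period one, which contradicts $0\neq u\in L^1$.
\end{proof}

We fix $p$, $V_0$, and $f$ as in Lemma~\ref{lemf}, and let $\nu$ be a period of $p$. A function $g$ is called {\it admissible} if $V_0+g=V_\om$ for some $\om$ which differs from $p$ at finitely many sites. The set of transparent energies is
\beq\label{defT}
\cT=\{E\in J\,:\,b_g(E)=0\mbox{ for all admissible $g$}\}.
\eeq
Note that a finite sum of translates of given admissible functions is admissible if the translations are multiples of $\nu$ which lie far enough apart. In what follows, $\ell$ always denotes a large multiple of $2\nu$, and $Q=(-\ell/2,\ell/2]$.

\section{Averages with complex weights}
\label{secAv}

{\it Step 3.} Let $\Lambda=\{\alpha,\dots,\beta\}$ be a finite interval in $\Z$. A function $F$ on $\{0,1\}^\Lambda$ with values in a Banach algebra has a unique expansion $F(\om)=\sum_{X\subset\Lambda}F_X\om^X$, where $\om^X=\prod_{k\in X}\om_k$. For $R\ge1$ put
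$$
\|F\|_R=\sum_X\|F_X\|R^{|X|},\qquad\|F\|_{R,k}=\sum_{X\ni k}\|F_X\|R^{|X|}.
$$
Since $\om^X\om^Y=\om^{X\cup Y}$, we have
\beq\label{alg}
\|FF'\|_R\le\|F\|_R\|F'\|_R,\qquad\|FF'\|_{R,k}\le\|F\|_{R,k}\|F'\|_R+\|F\|_R\|F'\|_{R,k}.
\eeq

A {\it chain} on a complex Banach space consists of vectors $e_\alpha,\dots,e_{\beta+1}$, functionals $\vp_{\alpha-1},\dots,\vp_\beta$, and, for each $j\in\Lambda$, an operator function and an average,
$$
B_j(\om)=B_j^0(\om_j)+T_j(\om),\qquad \E_jF=p_j\,F|_{\om_j=1}+p_j'\,F|_{\om_j=0},\quad p_j,p_j'\in\C.
$$
Its value is the number
$$
Z=\E_\alpha\cdots\E_\beta\ \vp_{\alpha-1}\big(B_\alpha(\om)\cdots B_\beta(\om)e_{\beta+1}\big).
$$
We write $P_j=\vp_j(\cdot)e_j$ and $\Gamma_j=\E_jB_j^0-P_j$. Consider the following conditions, required for all $j$ and $k$:
\begin{enumerate}[{\bf (C1)}]
\item $\|e_j\|\le K_0$, \ $\|\vp_j\|\le K_0$, \ $|\vp_j(e_{j+1})|\ge K_0^{-1}$, \ $\|\Gamma_j\|\le\delta$;
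\item $\|B_j^0(\om_j)\|\le K$, \ $|p_j|+|p_j'|\le K$;
\item $\|T_j\|_R\le\eps$, \ $\sum_{i\in\Lambda}\|T_i\|_{R,k}\le\eps$.
\end{enumerate}
A chain is called {\it centered} if $0\in\Lambda$, no $B_j^0$ or $T_j$ depends on $\om_0$, and $p_0+p_0'=1$. In this case $Z'$ denotes the value of the chain in which $B_0^0$ is replaced by $P_0$ and $T_0$ by zero.

\begin{lemma}\label{lemchain}
For every $K_0\ge1$ there is $\delta>0$, and for all $K_0,K\ge1$ there are $R\ge1$ and $\eps>0$, such that chains satisfying {\bf (C1)}--{\bf (C3)} have the following properties.
\begin{enumerate}[{\bf (a)}]
\item $|Z|\ge(2K_0)^{-|\Lambda|-1}$.
\item If the chain is centered, then $|Z/Z'|\le3$.
\item Take a sequence of centered chains, indexed by $n$, whose intervals $\Lambda$ exhaust $\Z$. Suppose that for fixed $j$ and $X$ the data $e_j$, $\vp_j$, $\E_j$, $B_j^0$, and the coefficient $T_{j,X}$ do not depend on $n$ for large $n$. Suppose also that for every $k$
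\beq\label{tight}
\lim_{m\to\infty}\ \limsup_{n\to\infty}\sum_{k\in X\cup\{j\}\not\subset[-m,m]}\|T_{j,X}\|R^{|X|}=0,
\eeq
the sum being over $j$ and $X$. Then $Z/Z'$ converges as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $Z$ as the partition function of a polymer system and use equations of Kirkwood--Salsburg type, as in Gruber and Kunz \cite{GK}. Dividing $\vp_j$ and $B_j$ by $\vp_j(e_{j+1})$ changes the constants by powers of $K_0$ and does not change $Z/Z'$. So we may assume $\vp_j(e_{j+1})=1$, and for {\bf (a)} we have to prove $|Z|\ge2^{-|\Lambda|-1}$.

{\it Expansion.} A {\it defect} $d$ based at $j\in\Lambda$ is either the index $j$ itself or a pair $(j,X)$ with $T_{j,X}\ne0$. Its set of sites is $\{j\}$ or $X\cup\{j\}$, respectively. Its support $\bar d$ consists of these sites and their right neighbors.

In the product $B_\alpha\cdots B_\beta$, choose from every factor either $B_j^0$ or one term $T_{j,X}\om^X$. Let $S$ be the set of sites of the chosen pairs. For $j\notin S$ the variable $\om_j$ occurs only in $B_j^0$. We apply $\E_j$ to this factor and choose either $P_j$ or $\Gamma_j$. This gives $Z=\sum_\cF W(\cF)$. Here $\cF$ runs over the families of defects with distinct bases in which no defect $j$ of the first kind has $j\in S$, and
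$$
W(\cF)=\Big(\prod_{j\in S}\E_j\Big)\vp_{\alpha-1}(A_\alpha\cdots A_\beta e_{\beta+1}),
$$
where $A_j$ is the chosen factor. Away from the sites of $\cF$ we have $A_j=P_j$, which has rank one. Hence the expression being averaged is the product of the numbers $\vp_{i-1}(A_i\cdots A_{i'}e_{i'+1})$ over the maximal intervals $[i,i']$ of sites of $\cF$.

Call two defects adjacent if their supports meet. Different connected components of $\cF$ involve different intervals and different variables. Therefore $W(\cF)$ is the product of the weights of the components. The restrictions on $\cF$ concern only adjacent defects. Moreover,
$$
|W(\cF)|\le\prod_{d\in\cF}v(d),\qquad v(j)=K_0^2\delta,\quad v(j,X)=(K_0K)^{2|X|+2}\|T_{j,X}\|.
$$
Choose $\delta=(512K_0^2)^{-1}$, $R=64K_0^2K^2$, and $\eps=(16R)^{-1}$. Then for every $k$
\beq\label{small}
\sum_{d:\,k\in\bar d}v(d)\,8^{|\bar d|}\le128K_0^2\delta+4R\eps=\frac12 .
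\eeq

Let $s_k$ be the sum of $\prod_{d\in\cF}v(d)2^{|\bar d|}$ over the connected families whose support contains $k$. Removing from such a family a defect $d$ with $k\in\bar d$ leaves connected families with disjoint supports, each of which meets $\bar d$. Hence
\beq\label{tree}
s_k\le\sum_{d:\,k\in\bar d}v(d)2^{|\bar d|}\prod_{i\in\bar d}(1+s_i),
\eeq
where the families counted on the right have fewer defects than the one on the left. Induction on the number of defects and \eqref{small} give $s_k\le1/2$. For a finite set $\ga\subset\Z$, let $\zeta(\ga)$ be the sum of $W(\cF)$ over the connected families with support $\ga$. We have shown that
\beq\label{zeta}
\sum_{\ga\ni k}|\zeta(\ga)|2^{|\ga|}\le\frac12 .
\eeq

{\bf (a)} For finite $Y\subset\Z$, let $Z(Y)$ be the sum of $\prod\zeta(\ga)$ over all collections of pairwise disjoint sets $\ga$ which avoid $Y$. Then $Z(\emptyset)=Z$, and for $k\in Y$
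\beq\label{KS}
Z(Y)=Z(Y\setminus\{k\})-\sum_{\ga\cap Y=\{k\}}\zeta(\ga)Z(Y\cup\ga).
\eeq
By \eqref{zeta}, for $Y\ne\emptyset$ the number $2^{-|Y|}|Z(Y)|$ is at most $3/4$ of its supremum over all finite sets. So the supremum is attained at the empty set, and $|Z(Y)|\le2^{|Y|}|Z|$. Since $Z(Y)=1$ for $Y=\Lambda\cup\{\beta+1\}$, this proves {\bf (a)}.

{\bf (b)} Put $\chi(Y)=Z(Y)/Z$, and let $\chi'$ be the same ratio for the modified chain. By \eqref{KS} and \eqref{zeta}, both $\chi(\{0\})$ and $\chi'(\{0\})$ are within $1/2$ of one. The number $Z(\{0\})$ is the same for both chains, since it does not involve $B_0$. Thus $Z/Z'=\chi'(\{0\})/\chi(\{0\})$, and {\bf (b)} follows.

{\bf (c)} It suffices to show that $\chi$ converges pointwise, since the same argument applies to $\chi'$. Let $s_k^m$ be the part of $s_k$ coming from families whose support is not contained in $[-m,m]$. Put
$$
\theta=\sup_k\ \lim_{m\to\infty}\ \limsup_{n\to\infty}s_k^m\le\frac12.
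$$
For $m'\le m$, the decomposition which led to \eqref{tree} gives
$$
s_k^m\le\sum_{k\in\bar d\not\subset[-m',m']}v(d)4^{|\bar d|}+\sum_{k\in\bar d\subset[-m',m']}v(d)4^{|\bar d|}\sum_{i\in\bar d}s_i^m .
$$
Let $n$, $m$, and $m'$ tend to infinity in this order. By \eqref{tight} and \eqref{small} we obtain $\theta\le\theta/2$, so $\theta=0$.

Each $\zeta(\ga)$ is independent of $n$ for large $n$. Because $\theta=0$, we can divide \eqref{KS} by $Z$ and pass to the limit along any subsequence on which $\chi$ converges pointwise. Thus all limit points of $\chi$ solve the same system of equations, with $\chi(\emptyset)=1$ and $|\chi(Y)|\le2^{|Y|}$. For the difference of two such solutions, the supremum considered in {\bf (a)} is at most $3/4$ of itself. Hence the limit point is unique.
\end{proof}

We now describe how {\bf (C3)} arises. Let $x_j\in\nu\Z$, $j\in\Lambda$, and let $C_j\supset x_j+Q$ be disjoint intervals. Let
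$$
\si_\om=\sum_{k\in\Lambda}\om_kf_k(\cdot-x_k),\qquad|f_k|\le h\in\cW,
$$
and introduce the cell matrices
\beq\label{cell}
M_j(\om)=M\big((\si_\om\one_{C_j})(\cdot+x_j),z\big),\qquad M_j^0(\om_j)=M(\om_jf_j\one_Q,z).
\eeq
The size of the tails is measured by
$$
t_{jk}=\int_{C_j\setminus(x_k+Q)}h(x-x_k)\,dx,\qquad\tau=\int_{\X\setminus Q}h(x)\,dx.
$$
Clearly $\sum_jt_{jk}\le\tau$, and $\tau\to0$ as $\ell\to\infty$. If the $x_k$ differ by multiples of $\ell$ and $C_j=x_j+Q$, then also $\sum_kt_{jk}\le\tau$.

\begin{lemma}\label{lemcell}
Suppose that $\sum_kt_{jk}\le13\tau$ and $\|N(x-x_j,z)\|\le C_N$ for all $j$ and all $x\in C_j$. Then
\beq\label{cellest}
\|M_j-M_j^0\|_R\le C\tau,\qquad\|M_j\|_{R,k}\le Ct_{jk}\quad(k\ne j),
\eeq
where $C$ depends only on $R$, $C_N$, and $\|h\|_1$. In particular, $\sum_j\|M_j-M_j^0\|_{R,k}\le2C\tau$.
\end{lemma}

\begin{proof}
On $C_j$ the function $\si_\om-\om_j(f_j\one_Q)(\cdot-x_j)$ is linear in $\om$, and the coefficient of $\om_k$ has $L^1$ norm at most $t_{jk}$. Insert this into \eqref{dyson} and use \eqref{alg}. With $c=RC_N$ we get
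$$
\|M_j-M_j^0\|_R\le e^{c\|h\|_1}\big(e^{13c\tau}-1\big),\qquad\|M_j\|_{R,k}\le c\,t_{jk}\,e^{c(\|h\|_1+13\tau)}.
$$
Since $\tau\le\|h\|_1$, this is \eqref{cellest}.
\end{proof}

These estimates remain valid if one of the variables is fixed to be one.

\section{The set of transparent energies}
\label{secT}

{\it Step 4.} We surround a given configuration by copies of $f$. The weights are chosen so that the averaged copies pass only one of two waves on the left, and only the other one on the right.

\begin{lemma}\label{lemint}
Let $E_0\in\cT$ be an accumulation point of $\cT$ with $a_f(E_0)^2\ne1$. Then $\cT$ contains a neighborhood of $E_0$.
\end{lemma}

\begin{proof}
The matrix $M(f,E_0)$ is diagonal with distinct entries. On a small ball around it, a matrix has eigenvalues $\la_1,\la_2$ which stay apart. Its spectral projections can be written as $\Pi_i=v_iw_i$, where the columns $v_i$ and the rows $w_i$ depend analytically on the matrix and are within $1/100$ of the $i$-th coordinate vector. Choose an open interval $I_0\ni E_0$ with compact closure in $J$, such that $M(f,E)$ lies in the concentric ball of half the radius for $E\in I_0$. Let
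$$
\Omega_\ell=\{z:\Re z\in I_0,\ |\Im z|<c/\ell\},
$$
where $c>0$ is so small that $|\Im\ka|\le1/\ell$ on $\Omega_\ell$. Then $N(x,z)$ is bounded on $Q\times\Omega_\ell$ uniformly in $\ell$. For $\si\in\cW$, dominated convergence gives
\beq\label{conv}
\sup_{z\in\Omega_\ell}\|M(\si\one_Q,z)-M(\si,\Re z)\|\to0,\qquad\ell\to\infty.
\eeq
From now on $\la_i$, $v_i$, and $w_i$ refer to $M(f\one_Q,z)$. They are analytic on $\Omega_\ell$ for large $\ell$.

Fix an admissible $g$ and put $h=|f|+|g|$. For points $x_\alpha<\dots<x_\beta$ of $\ell\Z$ with $x_0=0$ we consider the functions
$$
\si_\om=g+\sum_{j\ne0}\om_jf(\cdot-x_j),
$$
which are admissible for large $\ell$. We use two arrangements of points and cells.

{\it The short arrangement} has $x_j=j\ell$ and $C_j=x_j+Q$ for $|j|\le n$. It is used for all $z\in\Omega_\ell$.

{\it The long arrangement} is used only for real $z\in I_0$, and its cells cover the whole axis. For a finite set $S\subset\ell\Z$, call the maximal intervals in the complement of $S+Q$ gaps. The mass of a gap is the integral over it of $\sum_{x\in S}h(\cdot-x)$. Each interval $j\ell+Q$ inside a gap contributes at most $\tau$ to its mass, and all gaps together have mass at most $|S|\tau$.

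Start with $S=\{j\ell:|j|\le n\}$. As long as some gap has mass greater than $6\tau$, add to $S$ the point $j\ell$ for which $j\ell+Q$ contains a median of that mass. This splits the gap into two gaps of mass greater than $2\tau$ and does not decrease any other mass. After $m$ steps there are at least $m$ gaps of mass greater than $2\tau$. Hence $2m\le2n+1+m$, and the procedure stops.

Enumerate the final set as $x_\alpha<\dots<x_\beta$ with $x_0=0$. Let $C_j$ consist of $x_j+Q$ and the adjacent gap on its right, if there is one. Attach the leftmost gap to $C_\alpha$. Then $\sum_kt_{jk}\le13\tau$. Since $N(x,E)$ is bounded on $\X\times I_0$, Lemma~\ref{lemcell} applies to both arrangements.

For either arrangement put $x_{\beta+1}=x_\beta+\ell$ and $D_j=D(x_{j+1}-x_j)$. We define a centered chain on $\C^2$. For $j\ne0$ let $i=2$ if $j<0$ and $i=1$ if $j>0$, and set
$$
B_j=M_jD_j,\quad B_j^0=M_j^0D_j,\quad e_j=v_i,\quad\vp_j=w_iD_j,\quad
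\E_jF=\frac{F|_{\om_j=1}-\la_{3-i}F|_{\om_j=0}}{\la_i-\la_{3-i}}.
$$
Then $\E_jB_j^0=\Pi_iD_j=P_j$, so $\Gamma_j=0$. At the ends and at the center set
$$
\vp_{\alpha-1}=(0,1),\quad e_0=(0,1)^\top,\quad\vp_0=(1,0),\quad e_{\beta+1}=(1,0)^\top,
$$
and
$$
B_0=P_0+sM_0D_0,\qquad B_0^0=P_0+sM(g\one_Q,z)D_0 .
$$
Since $\|D_j^{\pm1}\|\le e$, conditions {\bf (C1)} and {\bf (C2)} hold for a small fixed $s>0$. The constants $K_0$, $K$, $s$, and hence $R$, $\eps$, do not depend on $\ell$, $n$, or $z$. By Lemma~\ref{lemcell}, the quantities in {\bf (C3)} are at most $C\tau$, which is less than $\eps$ for large $\ell$.

Fix such an $\ell$. For $|j|<n$ and $X\subset[-n,n]$, the data of the two chains at $j$ and the coefficients $T_{j,X}$ agree and do not depend on $n$. To check \eqref{tight}, take $|k|\le m'<m<n$ and separate the terms with $|j|>m'$. By \eqref{cellest}, the sum in \eqref{tight} is at most a constant times
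$$
\sum_{|j|>m'}t_{jk}+\sum_{|j|\le m'}\sum_{|k'|>m}t_{jk'}\le\int_{|x|\ge(m'-|k|)\ell}h\,dx+(2m'+1)\int_{|x|\ge(m-m')\ell}h\,dx .
$$
Letting $m\to\infty$ and then $m'\to\infty$ proves \eqref{tight}.

By Lemma~\ref{lemchain} and Vitali's theorem, the ratios $Z/Z'$ of the short chains converge to an analytic function on $\Omega_\ell$. For real $z$ we can apply Lemma~\ref{lemchain}~{\bf (c)} to the sequence in which short and long chains alternate. So the long chains give the same limit. By linearity in $B_0$,
$$
Z-Z'=s\,\E_\alpha\cdots\E_\beta\,\big(M_\alpha D_\alpha\cdots M_\beta D_\beta\big)_{21}.
$$
For a long chain, \eqref{shift} shows that the matrix on the right is $D(x_\alpha)^{-1}M(\si_\om,z)D(x_{\beta+1})$. If $z\in\cT$, it is diagonal for every $\om$, and $Z=Z'$. Thus the limit equals one on $\cT\cap I_0$. This set accumulates at $E_0$, so the limit equals one on all of $\Omega_\ell$.

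Next, multiply all $T_j$ in a short chain by a complex parameter $\eta$. For $|\eta|\le\eps/(C\tau)$ the ratio $Z/Z'$ is analytic in $\eta$ and bounded by $3$. At $\eta=0$ it equals
$$
1+s\,\frac{w_2D(\ell)M(g\one_Q,z)D(\ell)v_1}{\vp_{-1}(e_0)\,\vp_0(e_1)}.
$$
By the Schwarz lemma, its values at $\eta=0$ and $\eta=1$ differ by at most $6C\tau/\eps$. Letting $n\to\infty$, we conclude that
\beq\label{wall}
\sup_{z\in\Omega_\ell}\big|w_2D(\ell)M(g\one_Q,z)D(\ell)v_1\big|\to0,\qquad\ell\to\infty.
\eeq

Given $E\in I_0$ and $\theta\in\R$, choose real $z_\ell\to E$ with $\ell\ka(z_\ell)\equiv\theta$ modulo $2\pi$. Then \eqref{conv} and \eqref{wall} give
\beq\label{wall2}
w_2\diag(e^{-\I\theta},e^{\I\theta})\,M(g,E)\diag(e^{-\I\theta},e^{\I\theta})\,v_1=0,
\eeq
where $v_1$ and $w_2$ now belong to $M(f,E)$. The interval $I_0$ does not depend on $g$, so this holds for all $\theta$ and all admissible $g$. For $g=0$ it shows that the second entry of $v_1$ and the first entry of $w_2$ vanish. For general $g$, \eqref{wall2} then says that $b_g(E)=0$. Hence $I_0\subset\cT$.
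\end{proof}

{\it Step 5.} We now place $n$ copies of $f$ on the right half-axis. Let
\beq\label{row}
x_j=\big(j-\tfrac12\big)\ell,\qquad C_j=x_j+Q,\qquad\si_\om=\sum_{j=1}^n\om_jf(\cdot-x_j).
\eeq
These functions are admissible for large $\ell$. With $\pa_jF=F|_{\om_j=1}-F|_{\om_j=0}$, define
$$
F_n(z)=\pa_1\cdots\pa_n\,r(\si_\om,z),\qquad z\in\C_+.
$$

\begin{lemma}\label{lemup}
Suppose that $\cT$ contains an open interval $I_0$. Then $|F_n(z)|^{1/n}\to0$ as $n\to\infty$ for every large $\ell$ and every $z\in\C_+$.
\end{lemma}

\begin{proof}
In this proof, the functions \eqref{defm} on $\C_-$ have their original meaning and are not continuations from $\C_+$. By \eqref{bzero}, both $V_0$ and $V_0+\si_\om$ satisfy $m_\pm(E+\I0)=-m_\mp(E-\I0)$ on $I_0$, and these boundary values are attained continuously. Hence \eqref{defr} continues analytically to $\mathcal D=\C_+\cup I_0\cup\C_-$, with
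\beq\label{cont}
1+r(\si_\om,z)=\frac{m_-^0(z)+m_+^0(z)}{m_-(z)+m_+^0(z)}=\frac{G(V_0+\si_\om\one_{x\le0},z)}{G_0(z)},\qquad z\in\C_-.
\eeq
On $\C_\pm$ we have $|1+r|\le|m_+^0+m_-^0|/|\Im m_\mp^0|$. So $r$ is bounded on compact subsets of $\mathcal D$, uniformly in $n$ and $\om$. It follows that the subharmonic functions $n^{-1}\log|F_n|$ are locally uniformly bounded above on $\mathcal D$.

The right-hand side of \eqref{cont} involves only the tails of the impurities. Since $f\in\cW$, there are $R_n\to\infty$ such that for large $n$
$$
R_n\sup_{x\le0}\sum_{j>n/2}|f(x-x_j)|\le\frac12.
$$
Let $|z+2\I|\le1$. Keep $\om_j\in\{0,1\}$ for $j\le n/2$, and allow complex values $|\om_j|\le R_n$ for $j>n/2$. The potential $\si=\si_\om\one_{x\le0}$ is then uniformly bounded and $|\Im\si|\le1/2$. Writing $H_0$ for the operator with potential $V_0$, we have $\|(H_0+\si-z)^{-1}\|\le2$. If $g_z\in L^2$ is the Green function of $H_0$ with pole at $0$, the resolvent identity reads
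$$
G(V_0+\si,z)=G_0(z)-\int g_z\big(\si-\si(H_0+\si-z)^{-1}\si\big)g_z\,dx .
$$
This extends \eqref{cont} to an analytic function of the complex variables $\om_j$, bounded independently of $n$. A mixed difference is the integral of the mixed derivative over the unit cube. So Cauchy's estimate gives
$$
|F_n(z)|\le C\,2^{n/2}(R_n-1)^{-n/2},\qquad|z+2\I|\le1.
$$
Thus $n^{-1}\log|F_n|\to-\infty$ uniformly on a disc. By the two-constants theorem, the same holds at every point of the connected domain $\mathcal D$.
\end{proof}

\begin{lemma}\label{lemlow}
For every large $\ell$ there is $z_\ell\in\C_+$ with $\liminf_{n\to\infty}|F_n(z_\ell)|^{1/n}>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemf} there is $E_1\in J$ with $b=b_f(E_1)\neq0$. Put $M_*=M(f,E_1)$ and $a=a_f(E_1)$. Since $|a|>1$, the number $\la=a^{-2}-1$ is not zero. For a constant $s\ge1$ to be chosen below, define $z_\ell\in\C_+$ near $E_1$ and $\rho$ by
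$$
\ka(z_\ell)=\ka(E_1)+\I s/\ell,\qquad\rho=e^{2\I\ka(z_\ell)\ell},\qquad|\rho|=e^{-2s}.
$$
We work at $z=z_\ell$, with the cell matrices \eqref{cell} for the arrangement \eqref{row} and with $h=|f|$.

Put $\xi_j=e^{\I\ka\ell}r(\si_\om(\cdot+j\ell),z_\ell)$. This is the ratio $c_2/c_1$ for the Weyl solution at the right end of $C_j$, in the basis $\psi_\pm(\cdot-x_j)$. Therefore
\beq\label{moeb}
\xi_{j-1}=\rho\,\Psi[M_j](\xi_j),\qquad\Psi[M](\xi):=\frac{M_{21}+M_{22}\xi}{M_{11}+M_{12}\xi}.
\eeq
Set $\tilde M_j=M_j$ for $j<n$ and $\tilde M_n=M_n\big(\begin{smallmatrix}1&0\\\xi_n&1\end{smallmatrix}\big)$. Then $\xi_0$ is the image of $0$ under $\rho\Psi[\tilde M_1]\circ\dots\circ\rho\Psi[\tilde M_n]$.

We claim that for fixed $s$ and $R$,
\beq\label{near}
\max_j\|\tilde M_j-M_*^{\om_j}\|_R+\max_k\sum_{j\ne k}\|\tilde M_j\|_{R,k}\to0,\qquad\ell\to\infty,
\eeq
uniformly in $n$. Indeed, $N(x,z_\ell)$ is uniformly bounded on $Q$, and $M(f\one_Q,z_\ell)\to M_*$ by dominated convergence. In view of Lemma~\ref{lemcell} and \eqref{alg}, it remains to show that $\|\xi_n\|_R\to0$. Expand \eqref{defr} for the potential $\si_\om(\cdot+n\ell)\one_{x>0}$ in a Born series. The Green function of $V_0$ at $z_\ell$ is bounded by $Ce^{-s|x-x'|/\ell}$. The integral of $\sum_{k\le n}|f(\cdot-x_k)|$ over each interval $(j\ell,(j+1)\ell]$ with $j\ge n$ is at most $\tau$. Hence $\|\xi_n\|_R\le C\sum_{m\ge1}(CR\tau)^m$, and \eqref{near} follows.

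To make the recursion linear, let $\mathcal A$ be the Banach algebra of power series in $\xi$ with summable coefficients. For $\|\Phi\|_{\mathcal A}<1$, let $\mathcal B(\Phi)$ be the operator on $\ell^\infty(\N_0)$ whose $m$-th row consists of the coefficients of $\Phi^m$. It has norm one, depends analytically on $\Phi$, and satisfies
$$
\mathcal B(\Phi)(1,\xi,\xi^2,\dots)^\top=(1,\Phi(\xi),\Phi(\xi)^2,\dots)^\top,\qquad|\xi|\le1.
$$
The map $M\mapsto\Psi[M]\in\mathcal A$ is analytic where $|M_{12}|<|M_{11}|$. Fix neighborhoods of $I$ and $M_*$ on which it is bounded by some $C_1\ge1$, and require $C_1|\rho|\le1/2$. Define a chain on $\Lambda=\{1,\dots,n\}$ by
$$
B_j=\mathcal B(\rho\Psi[\tilde M_j]),\qquad B_j^0=\mathcal B(\rho\Psi[M_*^{\om_j}]),\qquad\E_j=(\rho\la)^{-1}\pa_j.
$$
Let $\mathbf e_0,\mathbf e_1,\dots$ be the coordinate vectors. We take $e_1=\dots=e_n=\mathbf e_1$ and $e_{n+1}=\mathbf e_0$. We let $\vp_0$ be the coordinate functional with index one, and let $\vp_1=\dots=\vp_n$ be given by the row of coefficients of
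$$
\frac{\Psi[M_*](\xi)-\xi}{\la}=\frac{b}{a\la}+\xi+O(\xi^2).
$$
The value of this chain is
\beq\label{value}
Z=(\rho\la)^{-n}\pa_1\cdots\pa_n\xi_0=(\rho\la)^{-n}e^{\I\ka\ell}F_n(z_\ell).
\eeq

The numbers $\vp_j(e_{j+1})$ equal $1$ or $b/(a\la)$. So $K_0$, and with it $\delta$, depends only on $M_*$. Row $0$ of $\E_jB_j^0$ is zero and row $1$ is $\vp_j$. The other rows have norm at most $2C_1^2|\rho|/|\la|$. Hence {\bf (C1)} holds once $s$ is fixed large enough. This choice determines $K$ in {\bf (C2)}, and thus $R$ and $\eps$, independently of $\ell$ and $n$.

Finally, expand $M\mapsto\mathcal B(\rho\Psi[M])$ in a Taylor series around $M_*^{\om_j}$, separately for $\om_j=0$ and $\om_j=1$. By \eqref{alg} and \eqref{near}, for large $\ell$ we get
$$
\|T_j\|_R\le C\|\tilde M_j-M_*^{\om_j}\|_R,\qquad\|T_j\|_{R,k}\le C\|\tilde M_j\|_{R,k}\quad(k\neq j).
$$
So {\bf (C3)} holds for all $n$ if $\ell$ is large. Lemma~\ref{lemchain}~{\bf (a)} and \eqref{value} now give $|F_n(z_\ell)|\ge|\rho\la|^n(2K_0)^{-n-1}$.
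\end{proof}

Combining Steps 4 and 5, we obtain the deterministic form of our result.

\begin{theorem}\label{determ}
Let $U$ be bounded and real with period one, and let $u\in\cW$ be nonzero in $L^1$. If all potentials \eqref{Vom} are reflectionless on a Borel set $A$, then $A$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
Since $V_0$ is reflectionless on $A$, almost every point of $A$ lies in $J$. There are only countably many admissible functions, so by \eqref{bzero} almost every point of $A$ lies in $\cT$. Suppose that $\cT$ has positive measure. The function $a_f^2-1$ is analytic in $\C_+$, continuous up to $J$, and nonzero wherever $b_f\ne0$. By the Luzin--Privalov theorem its zeros on $J$ form a null set. Hence there is a point $E_0$ as in Lemma~\ref{lemint}, and $\cT$ contains an interval. But then Lemma~\ref{lemup} contradicts Lemma~\ref{lemlow}.
\end{proof}

\section{On the absence of absolutely continuous spectrum}

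{\it Step 6.} We return to the random potential \eqref{defV}. Its Lyapunov exponent $L(E)$ is the almost sure exponential growth rate of the transfer matrices. By the theorem of Ishii, Pastur, and Kotani, the almost sure absolutely continuous spectrum is the essential closure of $\{E\in\R:L(E)=0\}$. We refer to \cite{Ko1} for $\R$, to \cite{Ki} for potentials on $\R$ which are ergodic under integer translations, and to \cite{Si}, \cite{Da} for $\Z$.

\begin{theorem}\label{main}
Let the impurities in \eqref{defV} be summable and nontrivial. Then almost surely $H$ has no absolutely continuous spectrum, on the whole axis or on either half-axis. Moreover, $L(E)>0$ for Lebesgue almost every $E\in\R$.
\end{theorem}

\begin{proof}
Choose two different functions $u^0$, $u^1$ in the support of the law of $u_0$. Both are bounded by the envelope $w$. Form the family \eqref{Vom} with $U+\sum_ku^0(\cdot-k)$ in place of $U$ and with $u=u^1-u^0$.

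By independence, the following holds almost surely. For all $m\in\N$ and $\om_{-m},\dots,\om_m\in\{0,1\}$, there are arbitrarily large $k$ such that $\|u_{k+j}-u^{\om_j}\|_1<m^{-2}$ for $|j|\le m$. Since $w\in\cW$, every $V_\om$ is then an $L^1_{loc}$ limit of translates $V(\cdot+k_m)$ with $k_m\to+\infty$. By {\bf (R2)} and Theorem~\ref{determ}, the operator on the right half-axis has no absolutely continuous spectrum.

The left half-axis is treated by reflection. The resolvent of $H$ differs from that of the direct sum of the half-axis operators by an operator of finite rank. So $H$ has no absolutely continuous spectrum either. Consequently the set $\{L=0\}$ has empty essential closure and is a null set.
\end{proof}

On $\Z$ the summability assumption can be dropped for the alloy-type model.

\begin{theorem}\label{linear}
Let $q_k$ be independent, identically distributed, real random variables, and let $u$ be a real sequence such that
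$$
V(n)=\sum_{k\in\Z}u(k)\,q_{n-k}
$$
converges almost surely. If $V(0)$ is not almost surely constant, then the operator $H$ on $\ell^2(\Z)$ almost surely has no absolutely continuous spectrum.
\end{theorem}

\begin{proof}
The assumption implies that $u\ne0$ and that the support of $q_0$ has diameter $d\in(0,\infty]$. If $d<\infty$ and $u\in\ell^1(\Z)$, then Theorem~\ref{main} applies with $u_k=q_ku$.

Otherwise, observe that $V(0)$ is the sum of $\sum_{|k|\le m}u(k)q_{-k}$ and an independent remainder. The support of $V(0)$ therefore has diameter at least $d\sum_{|k|\le m}|u(k)|$ for all large $m$, and so it is unbounded. By ergodicity, almost surely $\limsup_{n\to\pm\infty}|V(n)|=\infty$ for both signs. A discrete Schr\"odinger operator with this property has no absolutely continuous spectrum, by the theorem of Simon and Spencer \cite{SS}.
\end{proof}

\vskip 0.2cm
{\it Remarks.}
\begin{itemize}
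\item In Theorem~\ref{main}, the absence of absolutely continuous spectrum uses independence only to produce the limits $V_\om$. The same proof excludes absolutely continuous spectrum on the right half-axis for every individual potential \eqref{Vom} such that $(\om_k)_{k>0}$ contains all finite words.
\item By Kotani's averaging over boundary conditions \cite{Ko3}, positivity of $L$ almost everywhere implies localization on a half-axis. Thus, under the assumptions of Theorem~\ref{main}, almost surely the half-axis operator has pure point spectrum with exponentially decaying eigenfunctions for almost every boundary condition.
\end{itemize}

\end{document}
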